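\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\def\RR{\mathbb R}
\def\ZZ{\mathbb Z}
\def\KK{\mathbb K}
\def\cR{\mathcal R}
\def\cP{\mathcal P}
\def\cO{\mathcal O}
\def\bx{{\bf x}}
\def\by{{\bf y}}
\def\bz{{\bf z}}
\def\bm{{\bf m}}
\def\bp{{\bf p}}
\def\bN{{\bf N}}
\def\E{{\bf E}}
\def\vol{{\rm vol}}
\def\Nm{{\rm Nm}}
\def\bga{\boldsymbol{\gamma}}
\def\bth{\boldsymbol{\theta}}
\def\bka{\boldsymbol{\kappa}}
\def\bla{\boldsymbol{\lambda}}
\def\bmu{\boldsymbol{\mu}}
\def\bnu{\boldsymbol{\nu}}
\def\bxi{\boldsymbol{\xi}}
\def\bep{\boldsymbol{\epsilon}}
\title{An elementary proof of the central limit theorem\\ for lattice points in a parallelepiped}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Take a lattice in $\RR^s$ that comes from a totally real number field, and count its points in a parallelepiped with edges $\theta_1N_1,\dots,\theta_sN_s$, where $(\theta_1,\dots,\theta_s)$ is uniform in $[0,1)^s$. Levin showed that the normalized remainder is Gaussian up to an error $O((\log N)^{-1/15})$, where $N=N_1\cdots N_s$. We give a short proof that uses no $S$-unit equations, no linear forms in logarithms and no martingales. It applies to every admissible lattice, and it allows any exponent below $1/14$ in place of $1/15$.
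\end{abstract}
Key words: lattice point problem, admissible lattice, gap principle, central limit theorem.\\
2020 Mathematics Subject Classification. Primary 11P21. Secondary 11K38, 60F05.

\section{Introduction.}

{\bf 1.1. Preliminaries.}
The remainder in a lattice point problem can be logarithmically small and still obey the normal law. The model result is due to J.~Beck (see [Be]). If $(x,y,z)$ is chosen uniformly in the unit cube, then the number of $k\le xN$ with $\{k\sqrt2+z\}<y$, centred and divided by a suitable multiple of $\sqrt{\log N}$, has the limiting distribution function
$$
 \Phi(t)=\frac1{\sqrt{2\pi}}\int_{-\infty}^t e^{-u^2/2}\,du .
$$
M.~B.~Levin [Le1, Theorem 1] found a counterpart in each dimension $s\ge2$, for lattices attached to totally real fields and parallelepipeds with random edges. His proof, the only one known to us, uses Dirichlet's unit theorem, the Evertse--Schlickewei--Schmidt theorem on $S$-unit equations [ESS], lower bounds for linear forms in logarithms [BW], and a quantitative martingale central limit theorem [Mo]. He later treated randomly shifted digital nets, again by martingales [Le2].

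We prove Levin's lattice point theorem without these four tools. The only arithmetic input is that the product of the coordinates is bounded away from zero on the nonzero vectors of the dual lattice. The proof therefore covers all admissible lattices, a case left for later work in [Le1, \S1.1]. The companion statement on low discrepancy sequences, [Le1, Theorem 2], is not considered here.

\medskip
{\bf 1.2. Lattice points.}
Let $\Gamma\subset\RR^s$, $s\ge2$, be a lattice with determinant $\det\Gamma$, and let $\Gamma^\bot=\{\by:\langle\by,\bga\rangle\in\ZZ\text{ for all }\bga\in\Gamma\}$ be its dual. For a bounded measurable set $\cO\subset\RR^s$ put
$$
 \cR(\cO,\Gamma)=\#(\cO\cap\Gamma)-\vol\,\cO/\det\Gamma .
$$
Write $\Nm(\by)=y_1\cdots y_s$, and let $\Nm\,\Gamma$ be the infimum of $|\Nm(\bga)|$ over the nonzero $\bga\in\Gamma$. One calls $\Gamma$ {\it admissible} when $\Nm\,\Gamma>0$. Our sole hypothesis is
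\begin{equation}\label{hyp}
 c_0:=\Nm\,\Gamma^\bot>0 .
\end{equation}

The lattices of [Le1] are the images $\Gamma_M$, under the canonical embedding, of full modules $M$ in a totally real field of degree $s$. They satisfy (\ref{hyp}). Indeed, $\Gamma_M^\bot=\Gamma_{M^\bot}$, where the dual $M^\bot$ of $M$ with respect to the trace form is again a full module [BS, p.~94]. If $d$ is a positive integer such that $dM^\bot$ consists of algebraic integers, then $c_0\ge d^{-s}$. More generally, the dual of any admissible lattice is admissible [Skr], so (\ref{hyp}) holds for all admissible $\Gamma$.

\medskip
{\bf 1.3. Statement of the result.}
We keep the notation of [Le1]. A dot denotes coordinatewise multiplication, $\KK_s=[-1/2,1/2)^s$, the vector $\bN=(N_1,\dots,N_s)$ has positive real coordinates, $N=N_1\cdots N_s$ and $n=[\log_2N]+1$. For $\bx\in\RR^s$ define $w(\bN,\bx)\ge0$ by
$$
 w(\bN,\bx)^2\,n^{s-1}=\int_{[0,1)^s}\cR(\bth\cdot\bN\cdot\KK_s+\bx,\Gamma)^2\,d\bth .
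$$

{\bf Theorem 1.} {\it Let $\Gamma$ satisfy (\ref{hyp}). There are constants $w_2>w_1>0$ such that, for all sufficiently large $N$, we have $w(\bN,\bx)\in[w_1,w_2]$ for every $\bx\in\RR^s$, and
$$
 \sup_{t,\bx}\left|\vol\left\{\bth\in[0,1)^s:\frac{\cR(\bth\cdot\bN\cdot\KK_s+\bx,\Gamma)}{w(\bN,\bx)\,n^{(s-1)/2}}<t\right\}-\Phi(t)\right|
 =O\big(n^{-1/14}(\log n)^{3s/2}\big).
$$
All constants depend only on $s$, $c_0$ and $\det\Gamma$.}

\medskip
The right side is $O(n^{-1/15})$, so the case $\Gamma=\Gamma_M$ contains [Le1, Theorem 1].

\medskip
{\bf Remark.} The new step is Lemma 3. It shows that a point of $\RR^s$ has very few approximate representations as a sum of two dual vectors of small norm. This takes over the roles of both the $S$-unit theorem and the linear forms in logarithms. One integration by parts then replaces the martingale.

The other ingredients are known. Poisson summation over the dual of an admissible lattice goes back to Frolov [Fr] and Skriganov [Skr]. From [Le1] we take the plan of discarding the dual vectors of large norm and grouping the rest into separated blocks, and also the argument of Lemma 5. Expanding a characteristic function one block at a time is Bernstein's method [Ber]. The use of two-term representations to control fourth moments and limit laws is classical for lacunary series (see [Ru], [AB]). Gap principles are a standard device in the study of unit equations (see [BeSc]), and Lemma 3 is a weak, elementary relative of the bounds for the equation in two unknowns.

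\section{Proof of the theorem}

Throughout, $N$ is large, logarithms are to base 2, $h=\log n$ and $i=\sqrt{-1}$. For vectors, $|\cdot|$ is the maximum norm, and $\bka,\bka'$ range over $\{-1,1\}^s$. Boxes have edges parallel to the axes. The constants in $O$, $\ll$ and $\asymp$ depend only on $s$, $c_0$ and $\det\Gamma$. The expectation $\E$ and the norms $\|\cdot\|_p$ refer to $\bth$ uniform in $[0,1)^s$, and $\cR$ stands for $\cR(\bth\cdot\bN\cdot\KK_s+\bx,\Gamma)$.

The only results we quote are the Poisson formula, Minkowski's convex body theorem and Esseen's smoothing inequality.

\medskip
{\bf 2.1. Decomposition of the dual lattice.}
Let $\Lambda=\bN\cdot\Gamma^\bot$. Then $\det\Lambda=N/\det\Gamma$, and
\begin{equation}\label{norm}
 |\Nm(\bla)|\ge c_0N\qquad\text{for }\bla\in\Lambda\setminus\{0\}.
\end{equation}
Applying this to differences, we see that a box of volume less than $c_0N$ contains at most one point of $\Lambda$. In particular,
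\begin{equation}\label{cube}
 \#\{\bla\in\Lambda:|\bla-\bz|\le1\}\le1\qquad\text{for all }\bz\in\RR^s .
\end{equation}
The set $\Lambda_+=\{\bla\in\Lambda:\lambda_1>0\}$ contains one vector from each nonzero pair $\pm\bla$.

We use the logarithmic coordinates
$$
 \ell(\by)=(\ell_1(\by),\dots,\ell_s(\by)),\qquad \ell_j(\by)=\log(1+|y_j|).
$$
They ignore signs, and $|\ell(\by)-\ell(\bz)|\le\log(1+|\by-\bz|)$. Put
$$
 a_{\bla}=N\prod_{j=1}^s(1+|\lambda_j|)^{-1},\qquad G=\{\bla\in\Lambda_+:a_{\bla}\ge1/n\}.
$$
Then $a_{\bla}\le1/c_0$ on $\Lambda_+$, and $|\ell(\bla)|<n+h<2n$ on $G$. The {\it weight} of a subset of $\Lambda_+$ is the sum of $a_{\bla}$ over it. A {\it cell} and a {\it slab} are sets of the form
$$
 \{\bla\in\Lambda_+:[\ell_j(\bla)]=m_j,\ j=1,\dots,s\}\qquad\text{and}\qquad\{\bla\in G:u\le\ell_j(\bla)\le u+1\},
$$
respectively. Here $\bm\in\ZZ_{\ge0}^s$, while a slab involves a single index $j$ and a real number $u$.

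\medskip
{\bf Lemma 1.} {\it Every cell has weight $O(1)$, every slab has weight $O(hn^{s-2})$, and}
$$
 \sum_{\bla\in\Lambda_+}a_{\bla}^2\ll n^{s-1},\qquad \sum_{\bla\in\Lambda_+\setminus G}a_{\bla}^2\ll n^{s-2}.
$$

{\bf Proof.} Consider a nonempty cell, and let $q=m_1+\dots+m_s$. The cell lies in the box $|y_j|\le2^{m_j+1}$, $j=1,\dots,s$. So (\ref{norm}) gives $q\ge n-O(1)$, and this box can be cut into $O(2^{q-n})$ boxes of volume less than $c_0N$. Thus the cell has $O(2^{q-n})$ points, each with $a_{\bla}\le2^{n-q}$. Its weight is $O(1)$, and it contributes $O(2^{n-q})$ to $\sum a_{\bla}^2$.

There are at most $(q+1)^{s-1}$ cells with a given $q$. Summing $(q+1)^{s-1}2^{n-q}$ over $q\ge n-O(1)$ gives $O(n^{s-1})$. A cell that meets $\Lambda_+\setminus G$ has $q>n+h-s-1$, and the sum over these $q$ is $O(n^{s-1}2^{-h})=O(n^{s-2})$. Finally, a cell that meets a given slab has $n-O(1)\le q<n+h$, and its $m_j$ takes one of two values. There are $O(hn^{s-2})$ such cells. \qed

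\medskip
We form blocks according to the first coordinate. Let $b=n^{3/7}$, $K=[2n/b]+1$,
$$
 G_k=\{\bla\in G:\ (k-1)b+3sh\le\ell_1(\bla)<kb,\ \ \min_j|\lambda_j|\ge1\},\qquad k=1,\dots,K,
$$
and $G_*=G_1\cup\dots\cup G_K$. Each $G_k$ is covered by $O(b)$ slabs. Since $|\lambda_j|<1$ means $\ell_j(\bla)<1$, the set $G\setminus G_*$ is covered by $O(Kh)$ slabs. By Lemma 1 and the bound $a_{\bla}\ll1$,
\begin{equation}\label{blocks}
 \sum_{\bla\in G_k}a_{\bla}\ll bhn^{s-2},\qquad \sum_{\bla\in\Lambda_+\setminus G_*}a_{\bla}^2\ll\frac{h^2}{b}\,n^{s-1}.
\end{equation}

\medskip
{\bf 2.2. A gap principle.}
We first observe that two vectors of $G$ whose coordinates have similar sizes cannot cancel much in any coordinate.

\medskip
{\bf Lemma 2.} {\it For distinct $\bla,\bmu\in G$ and all $\bka,\bka'$,}
$$
 |\ell(\bka\cdot\bla+\bka'\cdot\bmu)-\ell(\bla)|\ll|\ell(\bla)-\ell(\bmu)|+h .
$$

{\bf Proof.} Up to sign, each coordinate of $\bka\cdot\bla+\bka'\cdot\bmu$ is the corresponding coordinate of $\bla+\bmu$ or of $\bla-\bmu$. So it suffices to treat $\bnu=\bla\pm\bmu$, which is a nonzero vector of $\Lambda$. Put $d=|\ell(\bla)-\ell(\bmu)|$ and $u_j=\ell_j(\bnu)-\ell_j(\bla)$. Since $1+|\nu_j|\le(1+|\lambda_j|)+(1+|\mu_j|)$, we have $u_j\le d+1$ for every $j$. On the other hand, by (\ref{norm}) and the definition of $G$,
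$$
 u_1+\dots+u_s\ge\log(c_0N)-\log(nN)=\log c_0-h .
$$
Hence $u_j\ge\log c_0-h-(s-1)(d+1)$ for every $j$. \qed

\medskip
{\bf Lemma 3.} {\it Fix $\bz\in\RR^s$ and $\bka,\bka'$. Let $\cP$ be the set of pairs $(\bla,\bmu)\in G^2$ with $\bla\ne\bmu$ and $|\bka\cdot\bla+\bka'\cdot\bmu-\bz|\le1$. Then}
$$
 \sum_{(\bla,\bmu)\in\cP}a_{\bla}a_{\bmu}\ll h^s .
$$

{\bf Proof.} To a pair in $\cP$ we attach the point
$$
 \bp=\big(\ell(\bla)-\ell(\bz),\ \ell(\bmu)-\ell(\bz)\big)\in\RR^{2s}.
$$
As $\ell(\bz)$ is within $1$ of $\ell(\bka\cdot\bla+\bka'\cdot\bmu)$, Lemma 2 for $(\bla,\bmu)$ and for $(\bmu,\bla)$ gives
\begin{equation}\label{first}
 |\bp|\ll|\ell(\bla)-\ell(\bmu)|+h\ll n .
\end{equation}

Let $(\bla',\bmu')$ be another pair in $\cP$, with point $\bp'$. By (\ref{cube}), either member of a pair determines the other, so $\bla'\ne\bla$ and $\bmu'\ne\bmu$. Subtracting the two conditions, we get $|\bka\cdot(\bla-\bla')+\bka'\cdot(\bmu-\bmu')|\le2$. Hence $|\ell(\bla-\bla')-\ell(\bmu-\bmu')|\le2$. Now Lemma 2 for $(\bla,\bla')$ and for $(\bmu,\bmu')$ gives
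$$
 |\ell(\bla)-\ell(\bmu)|\le|\ell(\bla)-\ell(\bla-\bla')|+2+|\ell(\bmu-\bmu')-\ell(\bmu)|\ll|\bp-\bp'|+h .
$$
Together with (\ref{first}), this yields a constant $C\ge1$ such that any two different pairs satisfy
\begin{equation}\label{gap}
 |\bp|\le C(|\bp-\bp'|+h).
\end{equation}

Let $r\ge2Ch$. By (\ref{gap}), the points of different pairs with $r\le|\bp|<2r$ are at least $r/(2C)$ apart. Comparing volumes in $\RR^{2s}$, we see that there are $O(1)$ such pairs. By (\ref{first}), $O(h)$ dyadic values of $r$ cover all pairs with $|\bp|\ge2Ch$, so these pairs contribute $O(h)$.

If $|\bp|<2Ch$, then $\bla$ lies in one of $O(h^s)$ cells, each of weight $O(1)$. Since $\bla$ determines $\bmu$ and $a_{\bmu}\ll1$, these pairs contribute $O(h^s)$. \qed

\medskip
{\bf 2.3. Poisson summation formula.}
Let $\widehat F(\by)=\int_{\RR^s} F(\bz)e^{2\pi i\langle\by,\bz\rangle}d\bz$. For smooth $F$ with compact support one has (see [SW, Ch.~VII])
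\begin{equation}\label{poisson}
 \sum_{\bga\in\Gamma}F(\bga-\bx)=\frac1{\det\Gamma}\sum_{\bga\in\Gamma^\bot}\widehat F(\bga)e^{2\pi i\langle\bga,\bx\rangle}.
\end{equation}
For $\bla=\bN\cdot\bga\in\Lambda_+$, define the function $f_{\bla}$ and the real number $c_{\bla}$ by
\begin{equation}\label{f}
 f_{\bla}(\bth)=\frac{2N\cos(2\pi\langle\bga,\bx\rangle)}{\det\Gamma}\prod_{j=1}^s\frac{\sin(\pi\theta_j\lambda_j)}{\pi\lambda_j}
 =c_{\bla}\prod_{j=1}^s\sqrt2\sin(\pi\theta_j\lambda_j).
\end{equation}
This is the sum of the terms $\pm\bga$ on the right of (\ref{poisson}) when $F$ is replaced by the indicator function $\chi_{\bth}$ of $\bth\cdot\bN\cdot\KK_s$. Note that $|c_{\bla}|\ll a_{\bla}$ for $\bla\in G_*$.

Fix a smooth even function $\omega\ge0$ with integral 1, supported in $|\by|\le1/(6s)$, and let $W=4\widehat\omega^2$. Then $W$ is nonnegative and rapidly decreasing, and $W\ge4\cos^2(\pi/3)=1$ on $[0,1]^s$. Since $\widehat W=4\,\omega*\omega$, we also have
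\begin{equation}\label{W}
 \int_{\RR^s}W(\bth)e^{\pi i\langle\bxi,\bth\rangle}d\bth=0\qquad\text{for }|\bxi|>1 .
\end{equation}
We call $\bxi$ the {\it frequency} of $e^{\pi i\langle\bxi,\bth\rangle}$. Thus $f_{\bla}$ is a linear combination of exponentials with the frequencies $\bka\cdot\bla$.

\medskip
{\bf Lemma 4.} {\it We have}
$$
 \Big\|\cR-\sum_{\bla\in G_*}f_{\bla}\Big\|_2^2\ll\frac{h^2}{b}\,n^{s-1}.
$$

{\bf Proof.} For real $\theta$ and $\lambda\ne0$,
$$
 \Big|\frac{\sin(\pi\theta\lambda)}{\pi\lambda}\Big|\le\min\Big(|\theta|,\frac1{|\lambda|}\Big)\le\frac{1+|\theta|}{1+|\lambda|}.
$$
Hence $\int W|f_{\bla}f_{\bmu}|\ll a_{\bla}a_{\bmu}\le a_{\bla}^2+a_{\bmu}^2$ for all $\bla,\bmu\in\Lambda_+$. By (\ref{W}), $\int Wf_{\bla}f_{\bmu}=0$ unless $|\bmu-\bka\cdot\bla|\le1$ for some $\bka$. This relation is symmetric, and by (\ref{cube}) each $\bla$ is related to at most $2^s$ vectors $\bmu$. So for every finite $H\subset\Lambda_+$ and all $\beta_{\bla}\in[-1,1]$,
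\begin{equation}\label{bessel}
 \Big\|\sum_{\bla\in H}\beta_{\bla}f_{\bla}\Big\|_2^2\le\int_{\RR^s}W\Big(\sum_{\bla\in H}\beta_{\bla}f_{\bla}\Big)^2\ll\sum_{\bla\in H}a_{\bla}^2 .
\end{equation}

Let $\omega_\tau(\by)=\tau^{-s}\omega(\by/\tau)$ for $\tau>0$. By (\ref{poisson}),
$$
 \sum_{\bga\in\Gamma}(\chi_{\bth}*\omega_\tau)(\bga-\bx)-\frac{N\theta_1\cdots\theta_s}{\det\Gamma}
 =\sum_{\bla=\bN\cdot\bga\in\Lambda_+}\widehat\omega(\tau\bga)f_{\bla}(\bth).
$$
The series on the right converges uniformly on $[0,1]^s$, and $|\widehat\omega|\le1$. Let $Q_\tau$ be its part with $\bla\notin G_*$. By (\ref{bessel}) and (\ref{blocks}), $\|Q_\tau\|_2^2\ll h^2n^{s-1}/b$ uniformly in $\tau$.

As $\tau\to0$, the left side tends to $\cR$ unless the boundary of $\bth\cdot\bN\cdot\KK_s+\bx$ meets $\Gamma$. The exceptional $\bth$ lie in countably many hyperplanes. As $G_*$ is finite, $Q_\tau\to\cR-\sum_{\bla\in G_*}f_{\bla}$ almost everywhere, and Fatou's lemma finishes the proof. \qed

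\medskip
{\bf 2.4. Order of the variance.}
Put $\varrho=\big(\sum_{\bla\in G_*}c_{\bla}^2\big)^{1/2}$. The lower bound below follows the argument of [Le1, Lemma 12].

\medskip
{\bf Lemma 5.} {\it We have $\varrho^2\asymp n^{s-1}$.}

\medskip
{\bf Proof.} The upper bound follows from Lemma 1. Let $q=[\log\det\Lambda]+1=n+O(1)$, and take $\bm\in\ZZ_{\ge0}^s$ with $m_1+\dots+m_s=q$. The box $|y_j|\le2^{m_j}$, $j=1,\dots,s$, has volume greater than $2^s\det\Lambda$. By Minkowski's theorem it contains some $\bla=\bN\cdot\bga\in\Lambda_+$, and (\ref{norm}) forces $|\lambda_j|\ge c_0N2^{m_j-q}\gg2^{m_j}$ for every $j$.

If $|\cos u|<1/2$, then $|\cos2u|>1/2$. Replacing $\bla$ by $2\bla$ if necessary, we obtain a vector of $\Lambda_+$ with $|\cos(2\pi\langle\bga,\bx\rangle)|\ge1/2$ and $|\lambda_j|\asymp2^{m_j}$ for all $j$. It satisfies $|c_{\bla}|\gg1$ and $a_{\bla}\gg1$, and it arises from only $O(1)$ choices of $\bm$. So there are $\gg n^{s-1}$ such vectors. By (\ref{blocks}), only $O(h^2n^{s-1}/b)$ of them lie outside $G_*$, and $h^2/b\to0$. \qed

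\medskip
{\bf 2.5. Moment estimates for the blocks.}
Let $S_0=0$ and, for $k=1,\dots,K$,
$$
 X_k=\frac1\varrho\sum_{\bla\in G_k}f_{\bla},\qquad S_k=X_1+\dots+X_k,\qquad v_k=\frac1{\varrho^2}\sum_{\bla\in G_k}c_{\bla}^2 .
$$
Then $v_1+\dots+v_K=1$. We define $U_k$ and $V_k$ by
\begin{equation}\label{split}
 X_k^2=v_k+U_k+V_k,\qquad V_k=\frac1{\varrho^2}\sum_{\substack{\bla,\bmu\in G_k\\|\ell_1(\bla)-\ell_1(\bmu)|>1}}f_{\bla}f_{\bmu}.
\end{equation}
We show that $U_k$ is small, and that $X_k$ and $V_k$ oscillate in $\theta_1$ much faster than $S_{k-1}$.

For a finite sum $P=\sum_r\beta_re^{\pi i\langle\bxi_r,\bth\rangle}$, in which frequencies may repeat, we call $\sum_r|\beta_r|$ the {\it mass} and $\sup_{\bz}\sum_{|\bxi_r-\bz|\le1}|\beta_r|$ the {\it local mass}. By (\ref{W}),
\begin{equation}\label{mass}
 \|P\|_2^2\le\int_{\RR^s}W|P|^2\ll\sum_{|\bxi_r-\bxi_{r'}|\le1}|\beta_r\beta_{r'}|\le(\text{mass})\times(\text{local mass}).
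\end{equation}

\medskip
{\bf Lemma 6.} {\it For $k=1,\dots,K$,}
$$
 \|U_k\|_2\ll h^sb^{1/2}/n\qquad\text{and}\qquad v_k+\|X_k\|_4^2\ll h^sb/n .
$$

{\bf Proof.} Let $L=hn^{s-2}$, so that a slab has weight $O(L)$ and $G_k$ has weight $O(bL)$. We have
\begin{equation}\label{U}
 \varrho^2U_k=\sum_{\bla\in G_k}c_{\bla}^2\Big(\prod_{j=1}^s\big(1-\cos(2\pi\theta_j\lambda_j)\big)-1\Big)
 +\sum_{\substack{\bla,\bmu\in G_k,\ \bla\ne\bmu\\|\ell_1(\bla)-\ell_1(\bmu)|\le1}}f_{\bla}f_{\bmu}.
\end{equation}
The first sum has mass $O(bL)$, because $c_{\bla}^2\ll a_{\bla}$. Its frequencies are $2\bep\cdot\bla$ with nonzero $\bep\in\{-1,0,1\}^s$. Fix $\bep$ and an index $j$ with $\epsilon_j\ne0$. The condition $|2\bep\cdot\bla-\bz|\le1$ confines $\lambda_j$ to an interval of length 1, and hence $\bla$ to a slab. So the local mass of the first sum is $O(L)$.

The product $f_{\bla}f_{\bmu}$ has the frequencies $\bka\cdot\bla+\bka'\cdot\bmu$, with coefficients $O(a_{\bla}a_{\bmu})$. By Lemma 3, both the second sum in (\ref{U}) and $\varrho^2V_k$ have local mass $O(h^s)$. The former has mass $O(bL^2)$, since for each $\bla$ the vector $\bmu$ is confined to two slabs. The latter has mass $O(b^2L^2)$.

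By Lemma 5 we have $L/\varrho^2\ll h/n$. Now (\ref{mass}) gives
$$
 \|U_k\|_2\ll h^{s/2+1}b^{1/2}/n,\qquad\|V_k\|_2\ll h^{s/2+1}b/n .
$$
Also $v_k\ll bL/\varrho^2\ll hb/n$. It remains to note that $\|X_k\|_4^2\le v_k+\|U_k\|_2+\|V_k\|_2$ and $s/2+1\le s$. \qed

\medskip
{\bf Lemma 7.} {\it Let $1\le k\le K$, $|t|\le n$, and let $F$ be one of the functions $1$, $S_{k-1}$, $e^{itS_{k-1}}$. Then}
$$
 |\E[FX_k]|+|\E[FV_k]|\ll n^{-2}.
$$

{\bf Proof.} Put $A=2^{(k-1)b}$. By (\ref{blocks}) and Lemma 5, the sums $S_{k-1}$ and $X_k$ have mass $\ll hn^{s-1}/\varrho\ll n^{s/2}$, and so $V_k$ has mass $O(n^s)$. The frequencies of $S_{k-1}$ satisfy $|\xi_1|<A$. Hence $|F|+|\partial F/\partial\theta_1|\ll n^{s/2+1}A\le n^sA$ in all three cases. Integration by parts in $\theta_1$ gives
$$
 \big|\E[Fe^{\pi i\langle\bxi,\bth\rangle}]\big|\le\frac{2\sup|F|+\sup|\partial F/\partial\theta_1|}{\pi|\xi_1|}\ll\frac{n^sA}{|\xi_1|}\qquad(\xi_1\ne0).
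$$
For $\bla\in G_k$ we have $1+\lambda_1\ge n^{3s}A$. For a pair occurring in $V_k$, one of $1+\lambda_1$ and $1+\mu_1$ exceeds twice the other, so $|\lambda_1\pm\mu_1|\ge n^{3s}A$. Thus all frequencies of $X_k$ and $V_k$ have $|\xi_1|\gg n^{3s}A$. Summing over them, we obtain the bound $O(n^s\cdot n^s\cdot n^{-3s})=O(n^{-2})$. \qed

\medskip
{\bf 2.6. End of the proof of Theorem 1.}
We need Esseen's inequality [Pe, Ch.~V, \S1].

\medskip
{\bf Theorem A.} {\it For every real random variable $Z$ and every $T>0$, with an absolute implied constant,}
$$
 \sup_t|{\bf P}(Z<t)-\Phi(t)|\ll\frac1T+\int_{-T}^T\big|\E[e^{itZ}]-e^{-t^2/2}\big|\,\frac{dt}{|t|}.
$$

We first settle the normalization. By (\ref{split}), Lemmas 6 and 7, and $K\ll n/b$,
$$
 \E[S_K^2]=\sum_{k=1}^K\big(v_k+\E[U_k]+\E[V_k]+2\E[S_{k-1}X_k]\big)=1+O(h^sb^{-1/2}).
$$
Lemmas 4 and 5 give $\|\cR/\varrho-S_K\|_2\ll hb^{-1/2}$. Hence $\|\cR\|_2/\varrho=1+O(h^sb^{-1/2})$, and Lemma 5 shows that $w(\bN,\bx)\asymp1$. This is the first assertion of the theorem. For $Z=\cR/\|\cR\|_2$ we also get
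\begin{equation}\label{close}
 \|Z-S_K\|_2\le\big|1-\|\cR\|_2/\varrho\big|+\|\cR/\varrho-S_K\|_2\ll h^sb^{-1/2}.
\end{equation}

Now let $|t|\le n$, $\varphi_k=\E[e^{itS_k}]$ and
$$
 \delta=(|t|+t^2)\,h^sb^{1/2}/n+|t|^3(h^sb/n)^{3/2}.
$$
Taylor's formula for $e^{itX_k}$, followed by Lemmas 6 and 7, gives
\begin{align*}
 \varphi_k&=\E\Big[e^{itS_{k-1}}\Big(1+itX_k-\frac{t^2}2(v_k+U_k+V_k)\Big)\Big]+O\big(|t|^3\|X_k\|_4^3\big)\\
 &=(1-t^2v_k/2)\,\varphi_{k-1}+O(\delta)\ =\ e^{-t^2v_k/2}\varphi_{k-1}+O(\delta).
\end{align*}
In the last step we used $|e^{-u}-1+u|\le u^{3/2}$ for $u\ge0$. Since $\varphi_0=1$, $v_k\ge0$ and $\sum v_k=1$, iteration yields $\varphi_K=e^{-t^2/2}+O(K\delta)$. Moreover, $|\E[e^{itZ}]-\varphi_K|\le|t|\,\|Z-S_K\|_2$. Using (\ref{close}) and $b=n^{3/7}$, we arrive at
$$
 \big|\E[e^{itZ}]-e^{-t^2/2}\big|\ll h^{3s/2}\big((|t|+t^2)\,n^{-3/14}+|t|^3n^{-4/14}\big),\qquad|t|\le n .
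$$
Theorem A with $T=n^{1/14}$ now gives
$$
 \sup_t|{\bf P}(Z<t)-\Phi(t)|\ll T^{-1}+h^{3s/2}\big(T^2n^{-3/14}+T^3n^{-4/14}\big)\ll h^{3s/2}n^{-1/14}.
$$
No constant depends on $\bx$ or $\bN$, so the proof of Theorem 1 is complete. \qed

\bigskip
{\bf Bibliography.}

\medskip
[AB] Aistleitner, C., Berkes, I., On the central limit theorem for $f(n_kx)$, Probab. Theory Related Fields 146 (2010), 267--289.

[BW] Baker, A., W\"ustholz, G., Logarithmic Forms and Diophantine Geometry, Cambridge University Press, Cambridge, 2007.

[Be] Beck, J., Randomness in lattice point problems, Discrete Math. 229 (2001), 29--55.

[Ber] Bernstein, S., Sur l'extension du th\'eor\`eme limite du calcul des probabilit\'es aux sommes de quantit\'es d\'ependantes, Math. Ann. 97 (1927), 1--59.

[BeSc] Beukers, F., Schlickewei, H.P., The equation $x+y=1$ in finitely generated groups, Acta Arith. 78 (1996), 189--199.

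[BS] Borevich, Z.I., Shafarevich, I.R., Number Theory, Academic Press, New York, 1966.

[ESS] Evertse, J.-H., Schlickewei, H.P., Schmidt, W.M., Linear equations in variables which lie in a multiplicative group, Ann. of Math. (2) 155 (2002), 807--836.

[Fr] Frolov, K.K., Upper bound of the discrepancy in metric $L_p$, $2\le p<\infty$, Dokl. Akad. Nauk SSSR 252 (1980), 805--807.

[Le1] Levin, M.B., On the Gaussian limiting distribution of lattice points in a parallelepiped, Unif. Distrib. Theory 11 (2016), no.~2, 45--89. We follow the text and numbering of arXiv:1307.2076.

[Le2] Levin, M.B., Central limit theorem for $(t,s)$-sequences, I, arXiv:2012.14004.

[Mo] M\'ori, T., On the rate of convergence in the martingale central limit theorem, Studia Sci. Math. Hungar. 12 (1977), 413--417.

[Pe] Petrov, V.V., Sums of Independent Random Variables, Springer, Berlin, 1975.

[Ru] Rudin, W., Trigonometric series with gaps, J. Math. Mech. 9 (1960), 203--227.

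[Skr] Skriganov, M.M., Constructions of uniform distributions in terms of geometry of numbers, Algebra i Analiz 6 (1994), no.~3, 200--230.

[SW] Stein, E.M., Weiss, G., Introduction to Fourier Analysis on Euclidean Spaces, Princeton University Press, Princeton, 1971.

\end{document}
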